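\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Tight Bounds for Quasirandom Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasirandom algorithm of Friedrich, Gairing and Sauerwald balances indivisible tokens while keeping the accumulated rounding error of every edge bounded. We show that on every connected graph with $n$ nodes and maximum degree $\Delta$, every algorithm with this property stays within $\Oh(\Delta\sqrt{\log(2n/\Delta)})$ of the idealized process with divisible tokens. Earlier bounds for general graphs depend on the mixing time or are polynomial in $n$. Our bound is optimal for all $3\le\Delta<n$, even for the quasirandom algorithm itself.

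We also prove that the worst-case deviation of the quasirandom algorithm is $\Theta(d^{3/2})$ on every $d$-dimensional torus and on the $d$-dimensional hypercube. For the hypercube this closes the gap between $\Omega(\log n)$ and $\Oh(\log^{3/2}n)$. On all graphs of polynomial growth the deviation is constant. Finally, we construct graphs on which the algorithm has discrepancy $\Omega(\Delta\sqrt{\log n})$ long after the idealized process has converged.
\end{abstract}

\section{Introduction}

In diffusion load balancing, adjacent nodes of a network repeatedly exchange a fixed fraction of their load difference. If the load is divisible, this \emph{idealized process} is linear and its speed is governed by the spectral gap $1-\lambda_2$. If the load consists of tokens, the flows have to be rounded. The basic question is how far the rounding can move the load of a node away from its idealized value. This distance is called the \emph{deviation}.

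Friedrich, Gairing and Sauerwald~\cite{FGS} proposed to round so that the errors on each edge cancel over time. They called algorithms with bounded accumulated errors \emph{bounded error diffusion} (BED) algorithms, and the one that minimizes these errors \emph{quasirandom}. They proved that BED algorithms have deviation $\Oh(1)$ on tori of constant dimension and $\Oh(\log^{3/2}n)$ on the hypercube, where they also gave a lower bound of $\Omega(\log n)$. Their proofs use unimodality of transition probabilities and a local central limit theorem, and so are specific to these two networks.

\paragraph{Our Results}
We determine the worst-case deviation for every number of nodes $n$ and every maximum degree $3\le\Delta<n$. It is
\[
\Theta\Big(\Delta\sqrt{\log(2n/\Delta)}\Big).
\]
The upper bound holds for all BED algorithms, all connected graphs, all initial loads and all times (Theorem~\ref{thm:upper}). The lower bound holds for the quasirandom algorithm, no matter how it breaks ties (Theorem~\ref{thm:lower}).

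For \emph{tori and hypercubes} of dimension $d$, the same two theorems give the tight bound $\Theta(d^{3/2})$, uniformly in $d$ and in the side lengths. In particular, the deviation on the hypercube is $\Theta(\log^{3/2}n)$. So the bound $\Oh(\log n)$, which was claimed in the conference version of~\cite{FGS} and later withdrawn, is false. The constant bound for tori of fixed dimension needs no symmetry. It holds on all graphs of polynomial growth, for example on a grid with arbitrary failed nodes and links, provided it stays connected.

Our upper bound also limits the \emph{discrepancy}, the difference between the largest and the smallest load, once the idealized process has converged. One might hope that the quasirandom algorithm does better in this regime and stays at discrepancy $\Oh(\Delta)$. We show that this fails. On suitable graphs of large degree it can start from discrepancy at most $\Delta$ and have discrepancy $\Omega(\Delta\sqrt{\log n})$ at a prescribed step far beyond the balancing time (Theorem~\ref{thm:late}).

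\paragraph{Our Techniques}
Summation by parts expresses the deviation through a mixed difference of the transition probabilities, taken once in time and once along an edge. We bound the time difference by making the loop probability complex and applying Cauchy's estimate. We bound the edge difference by the growth of entropy. After about $\log n$ steps, the product of the two bounds decays fast enough to be summed over all later times, however slowly the walk mixes.

For the lower bounds we choose the rounding errors first and then construct a load vector that produces them. On tori and hypercubes we prescribe the errors approximately, using the Beck--Fiala theorem, and arrange that the approximation errors only increase the deviation.

\paragraph{Related Work}
Rabani, Sinclair and Wanka~\cite{RSW} proved a deviation of $\Oh(\Delta\log n/(1-\lambda_2))$ when flows are rounded arbitrarily. Akbari and Berenbrink~\cite{AB} observed that the lazy rotor-router is a BED algorithm. The closest results for general graphs are the following two. Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uzna\'nski~\cite{BKKMU} obtained discrepancy
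\[
\Oh\Big(\Delta\min\Big\{\sqrt{\log n/(1-\lambda_2)},\ \sqrt n\Big\}\Big)
\]
on regular graphs for cumulatively fair balancers, a related class that also contains the rotor-router. Shiraga, Yamauchi, Kijima and Yamashita~\cite{SYKY} obtained deviation $\Oh(\Delta\sqrt{t^*\log t^*})$ for routers imitating a lazy symmetric chain with mixing time $t^*$. Both papers exploit the cancellation of errors over time, as we do. For bounded degree, our result improves the worst case from $\Oh(\sqrt n)$ to $\Oh(\sqrt{\log n})$, which these bounds give for expanders.

Other kinds of algorithms can achieve a smaller discrepancy. Randomized rounding achieves $\Oh(\sqrt{\Delta\log n})$~\cite{SS}, and nodes that additionally simulate the idealized process can achieve $\Oh(\Delta)$~\cite{ABS}.

Several of our tools have precedents. Lemma~\ref{lem:complex} is a discrete-time relative of the analyticity theorem of Liskevich and Perelmuter~\cite{LP}. Reducing such statements to two-point inequalities is a known method; see Haase~\cite{Haase}. Entropy increments were used to control gradients by Benjamini, Duminil-Copin, Kozma and Yadin~\cite{BDKY}. The idea of forcing rounding decisions through the initial load comes from the study of the rotor-router on the line~\cite{CDST} and on infinite regular trees~\cite{CDFS}. The latter paper obtains a deviation of order $\sqrt T$ after $T$ steps, and is the model for our tree example.

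\paragraph{Organization of the paper}
Section~\ref{sec:model} defines the processes and Section~\ref{sec:basic} derives the formula for the deviation. Section~\ref{sec:upper} proves the upper bounds. Sections~\ref{sec:lower} and~\ref{sec:late} prove the lower bounds on the deviation and on the discrepancy.

\section{Model and algorithms}\label{sec:model}

We use the model of~\cite{FGS}. Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices and maximum degree $\Delta$. The diffusion matrix $\bP$ has entries $\bP_{ij}=1/(2\Delta)$ for $\{i,j\}\in E$, diagonal entries $\bP_{ii}=1-\deg(i)/(2\Delta)$, and zeros elsewhere. Its second largest eigenvalue is $\lambda_2$. We put
\[
\bL=\bI-\bP,\qquad \bQ=2\bP-\bI .
\]
Both $\bP$ and $\bQ$ are symmetric and stochastic. A $d$-dimensional torus is a Cartesian product of $d$ cycles of arbitrary lengths at least $3$. The $d$-dimensional hypercube is a product of $d$ single edges. Implicit constants are absolute unless stated otherwise.

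\paragraph{The idealized process}
From an initial load vector $x^{(0)}\in\Z^V$, the idealized process reaches $\xi^{(t)}=\bP^tx^{(0)}$ after $t$ steps. If $x^{(0)}$ has discrepancy $K\ge1$, then $\xi^{(t)}$ has discrepancy at most $1$ for all $t\ge\frac{2}{1-\lambda_2}\ln(Kn^2)$~\cite[Thm.~1]{RSW}. We call this threshold the \emph{balancing time}.

\paragraph{The discrete process}
In step $t$, a discrete process moves an integer number $\Phi^{(t)}_{ij}=-\Phi^{(t)}_{ji}$ of tokens from $i$ to its neighbor $j$. The resulting load vector is $x^{(t)}$, and the deviation is $\|x^{(t)}-\xi^{(t)}\|_\infty$. The rounding error in step $t$ is $(x_i^{(t-1)}-x_j^{(t-1)})/(2\Delta)-\Phi_{ij}^{(t)}$. So the accumulated error is
\begin{equation}\label{eq:acc}
A^{(t)}_{ij}=\Theta_i^{(t)}-\Theta_j^{(t)}-\sum_{s=1}^t\Phi^{(s)}_{ij},
\qquad\text{where}\quad \Theta^{(t)}=\frac1{2\Delta}\sum_{s=0}^{t-1}x^{(s)} .
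\end{equation}
Let $\Lambda$ be an upper bound on all $|A_{ij}^{(t)}|$. A BED algorithm is one with $\Lambda=\Oh(1)$.

The \emph{quasirandom algorithm} rounds each flow up or down, whichever makes $|A_{ij}^{(t)}|$ smaller. It has $\Lambda=1/2$. Hence
\begin{equation}\label{eq:nearest}
\text{the total flow from $i$ to $j$ up to step $t$ is an integer nearest to }\Theta^{(t)}_i-\Theta^{(t)}_j .
\end{equation}
Our lower bounds use only this property.

In the \emph{lazy rotor-router}, each vertex deals its tokens cyclically to $2\Delta$ ports, one for each incident edge and the rest loops. After $t$ steps, the number of tokens sent through any port of $i$ is within $1$ of $\Theta^{(t)}_i$. Thus $\Lambda\le2$.

\paragraph{Handling negative loads}
As in~\cite{FGS}, loads may be negative. Adding a constant to all initial loads changes no flow of the quasirandom algorithm. Since the deviation is bounded, all our examples can be shifted so that no negative load ever occurs.

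\section{Basic method}\label{sec:basic}

Orient the edges arbitrarily and let $(\nabla f)_{ij}=f_i-f_j$ for each oriented edge $(i,j)$. Then
\[
\|\nabla f\|_1\le\Delta\|f\|_1,\qquad \langle\nabla f,\nabla g\rangle=2\Delta\langle f,\bL g\rangle .
\]
Fix a vertex $v$ with unit vector $\delta_v$. Let $p_s=\bP^s\delta_v$ be the distribution of the random walk $X_s$ started at $v$, and put $p_{-1}=0$. We have $x^{(t)}=\bP x^{(t-1)}+\nabla^{\top}(A^{(t)}-A^{(t-1)})$ and $A^{(0)}=0$. Iterating as in~\cite{RSW} and summing by parts gives
\begin{equation}\label{eq:dev}
x_v^{(t)}-\xi_v^{(t)}
=\sum_{s=0}^{t-1}\big\langle A^{(t-s)}-A^{(t-s-1)},\nabla p_s\big\rangle
=\sum_{s=0}^{t-1}\big\langle A^{(t-s)},\nabla(p_s-p_{s-1})\big\rangle .
\end{equation}
Therefore the deviation is always at most $\Lambda\,\Gamma(G)$, where
\[
\Gamma(G)=\max_{v\in V}\Big(\deg(v)+\sum_{s\ge0}\|\nabla\bL\bP^s\delta_v\|_1\Big).
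\]

\section{Analysis on arbitrary graphs}\label{sec:upper}

Let $\vol(r)$ be the largest number of vertices in a ball of radius $r$. Note that $\vol(1)=\Delta+1$.

\begin{thm}\label{thm:upper}
Consider a discrete process on $G$ with accumulated rounding errors at most $\Lambda$. For all initial load vectors and at all times, its deviation is
\begin{enumerate}
\item[(a)] $\Oh\big(\Lambda\Delta\sqrt{\log(2n/\Delta)}\big)$;
\item[(b)] $\Oh(\Lambda\Delta\sqrt D)$ if $G$ is a subgraph of a $D$-regular Cayley graph of an abelian group, and in particular $\Oh(\Lambda d^{3/2})$ on $d$-dimensional tori and hypercubes;
\item[(c)] $\Oh_{c,\alpha}(\Lambda)$ if $\ln\vol(r)\le c\,r^\alpha$ for all $r\ge1$, where $\alpha<1/2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:disc}
From the balancing time on, every BED algorithm has discrepancy $\Oh(\Delta\sqrt{\log(2n/\Delta)})$. This includes the quasirandom algorithm and the lazy rotor-router.
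\end{cor}

For integers $m\ge1$ we write
\[
N_m=4+\ln\big(m\vol(m)/\Delta\big)\ \ge 4 .
\]
For complex $z$ let $\bM_z=\bP+z\bL$. To obtain $n/\Delta$ instead of $n$ in part~(a), we treat the first move of the walk separately. Given $v$, let $a=\deg(v)/(2\Delta)$ and let $\nu$ be the uniform distribution on the neighbors of $v$. With $\lambda=1-(1-z)a$ we have $\bM_z\delta_v=\lambda\delta_v+(1-\lambda)\nu$. By induction,
\begin{equation}\label{eq:first}
\bM_z^r\delta_v=\lambda^r\delta_v+(1-\lambda)\sum_{k=0}^{r-1}\lambda^k\,\bM_z^{r-1-k}\nu .
\end{equation}

\subsection{Differences in time}

\begin{lem}\label{lem:complex}
Let $q\ge2$, $1/q+1/q'=1$ and $|z|\le q^{-1/2}$. Then $\bM_z$ is a contraction on complex $\ell^q(V)$ and $\ell^{q'}(V)$.
\end{lem}
\begin{proof}
Bonami's two-point inequality~\cite{Bonami} states that for real $\alpha,\beta$ and $q\ge2$,
\[
\tfrac12\big(|\alpha+\beta|^q+|\alpha-\beta|^q\big)\le\big(|\alpha|^2+(q-1)|\beta|^2\big)^{q/2}.
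\]
It extends to complex $\alpha,\beta$. Indeed, $|\alpha\pm\beta|^2=|\alpha|^2+|\beta|^2\pm2\operatorname{Re}(\alpha\bar\beta)$, so by convexity the left side does not decrease when $\alpha,\beta$ are replaced by $|\alpha|,|\beta|$.

Given $f$, put $\alpha_{ij}=(f_i+f_j)/2$ and $\beta_{ij}=(f_i-f_j)/2$. Then $(\bM_zf)_i=\sum_j\bQ_{ij}(\alpha_{ij}+z\beta_{ij})$. Jensen's inequality and the symmetry of $\bQ$ give
\begin{align*}
\|\bM_zf\|_q^q
&\le\sum_{i,j}\bQ_{ij}\,\frac{|\alpha_{ij}+z\beta_{ij}|^q+|\alpha_{ij}-z\beta_{ij}|^q}{2}
\le\sum_{i,j}\bQ_{ij}\big(|\alpha_{ij}|^2+|\beta_{ij}|^2\big)^{q/2}\\
&=\sum_{i,j}\bQ_{ij}\Big(\frac{|f_i|^2+|f_j|^2}{2}\Big)^{q/2}\le\|f\|_q^q .
\end{align*}
Since $\bM_z$ equals its transpose, the claim for $q'$ follows by duality.
\end{proof}

\begin{lem}\label{lem:time}
For all $v\in V$ and $m\ge1$,
\[
\|\bL\bP^{m-1}\delta_v\|_1\le\min\Big\{\frac1{\sqrt m},\ \frac{10\sqrt{N_m}}{m}\Big\}.
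\]
\end{lem}
\begin{proof}
The first bound is standard. With $s=m-1$ we have $\bL\bP^s=2^{-s-1}\sum_k\big(\binom sk-\binom s{k-1}\big)\bQ^k$. The absolute values of the coefficients sum to $2^{-s}\binom{s}{\lfloor s/2\rfloor}\le(s+1)^{-1/2}$.

For the second bound we may assume $a\ge1/m$, since $\|\bL\bP^{m-1}\delta_v\|_1\le\|\bL\delta_v\|_1=2a$. Let $q=N_m$ and $|z|\le q^{-1/2}\le1/2$. For $j<m$, the vector $\bM_z^j\nu$ is supported in the ball of radius $m$ around $v$. By H\"older's inequality and Lemma~\ref{lem:complex},
\[
\|\bM_z^j\nu\|_1\le\vol(m)^{1/q}\|\nu\|_{q'}
=\Big(\frac{\vol(m)}{\deg(v)}\Big)^{1/q}\le\Big(\frac{m\vol(m)}{\Delta}\Big)^{1/q}\le e .
\]
Moreover $|\lambda|\le1-a/2$ and $|1-\lambda|\le3a/2$. So \eqref{eq:first} gives $\|\bM_z^m\delta_v\|_1\le1+3e<10$. The vector-valued polynomial $z\mapsto\bM_z^m\delta_v$ has derivative $m\bL\bP^{m-1}\delta_v$ at $0$. Cauchy's estimate on the circle $|z|=q^{-1/2}$ bounds the $\ell^1$-norm of this derivative by $10\sqrt q$.
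\end{proof}

\subsection{Differences along edges}

\begin{lem}\label{lem:space}
For all $v\in V$ and $m\ge1$, we have $\sum_{r=0}^{m-1}\|\nabla\bP^r\delta_v\|_1\le\frac52\Delta\sqrt{mN_m}$.
\end{lem}
\begin{proof}
Let $f$ be a probability vector, $g=\bP f$, and $H(f)=-\sum_if_i\ln f_i$. By the triangle inequality and $1-\bP_{ii}\le\bP_{ii}$,
\[
\frac{\|\nabla f\|_1}{\Delta}=\sum_{i\ne j}\bP_{ij}|f_j-f_i|
\le\sum_{i\ne j}\bP_{ij}|f_j-g_i|+\sum_i(1-\bP_{ii})|f_i-g_i|
\le\sum_{i,j}\bP_{ij}|f_j-g_i| .
\]
The last sum is the $\ell^1$-distance between the distributions $(\bP_{ij}f_j)$ and $(\bP_{ij}g_i)$ on $V\times V$. Their relative entropy is $\sum_{i,j}\bP_{ij}f_j\ln(f_j/g_i)=H(g)-H(f)$. Pinsker's inequality therefore yields
\[
\|\nabla f\|_1^2\le2\Delta^2\big(H(\bP f)-H(f)\big).
\]
We apply this to $f=\bP^j\nu$ for $0\le j\le m-2$. The entropies telescope, with $H(\nu)=\ln\deg(v)$ and $H(\bP^{m-1}\nu)\le\ln\vol(m)$. By the Cauchy--Schwarz inequality,
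\[
\sum_{j=0}^{m-2}\|\nabla\bP^j\nu\|_1\le\Delta\sqrt{2m\ln\big(\vol(m)/\deg(v)\big)} .
\]
Let $\gamma=\min\{1,am\}$. Then $\sum_{k<m}a(1-a)^k\le\gamma$ and $\deg(v)\ge\gamma\Delta/m$. Equation~\eqref{eq:first} with $z=0$ now gives
\[
\sum_{r=0}^{m-1}\|\nabla\bP^r\delta_v\|_1
\le\frac{\deg(v)}a+\Delta\sqrt{2m\,\gamma^2\ln\frac{m\vol(m)}{\gamma\Delta}}
\le2\Delta+\Delta\sqrt{2mN_m},
\]
where we used $\gamma^2\ln(1/\gamma)\le1$. The claim follows as $N_m\ge4$.
\end{proof}

\subsection{Analysis of the discrete algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\bL\bP^{m-1}\delta_v$ as a linear combination of unit vectors. Lemmas~\ref{lem:time} and~\ref{lem:space} give
\[
\sum_{s=m-1}^{2m-2}\|\nabla\bL\bP^s\delta_v\|_1
\le\|\bL\bP^{m-1}\delta_v\|_1\cdot\max_{u\in V}\sum_{r=0}^{m-1}\|\nabla\bP^r\delta_u\|_1
\le\frac{25\Delta N_m}{\sqrt m}.
\]
Fix an integer $k\ge1$. The blocks with $m=k,2k,4k,\dots$ cover all $s\ge k-1$. For smaller $s$ we use $\|\nabla\bL\bP^s\delta_v\|_1\le\Delta/\sqrt{s+1}$ from Lemma~\ref{lem:time}. Hence
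\[
\Gamma(G)\le3\Delta\sqrt k+25\Delta\sum_{j\ge0}\frac{N_{2^jk}}{\sqrt{2^jk}} .
\]

For (a), take $k=\lceil\ln(2n/\Delta)\rceil$. Then $N_{2^jk}=\Oh(k+j)$, so $\Gamma(G)=\Oh(\Delta\sqrt k)$.

For (b), the endpoint of a path from a given vertex depends only on how often each generator is used. So $\vol(m)\le\binom{m+D}{D}\le(e(1+m/D))^D$. With $k=D$ we get $N_{2^jk}=\Oh((j+1)D)$ and $\Gamma(G)=\Oh(\Delta\sqrt D)$.

For (c), take $k=1$. The series converges because $\alpha<1/2$, and $\Delta<\vol(1)\le e^c$.
\end{proof}

\section{Lower bounds on the deviation}\label{sec:lower}

\begin{thm}\label{thm:lower}
The following holds for the quasirandom algorithm with any tie-breaking rule.
\begin{enumerate}
\item[(a)] For all $3\le\Delta<n$ there are a connected graph with $n$ vertices and maximum degree $\Delta$, and an initial load vector, for which the deviation reaches $\Omega\big(\Delta\sqrt{\log(2n/\Delta)}\big)$.
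\item[(b)] On the $d$-dimensional hypercube and on every $d$-dimensional torus there is an initial load vector for which the deviation reaches $\Omega(d^{3/2})$.
\end{enumerate}
\end{thm}

Fix a root $v$. Let $|u|$ be the distance from $v$ to $u$, and call $V_k=\{u:|u|=k\}$ the $k$-th \emph{level}. Let $\deg^+(u)$ and $\deg^-(u)$ count the neighbors of $u$ in levels $|u|+1$ and $|u|-1$.

\subsection{Forcing the rounding errors}

\begin{defi}
A rooted graph with $\Delta\ge3$ is \emph{$T$-steerable} if each of $V_0,\dots,V_{T+1}$ can be partitioned into classes with the following properties. A \emph{class function} is a function that is constant on each class.
\begin{enumerate}
\item[(S1)] Any two vertices in the same class of level at most $T$ have equally many neighbors in every class.
\item[(S2)] For every $k\le T$ and every real class function $g$ on $V_k$, there is an integer class function $U$ on $V_{k+1}$ with $\big|\sum_{w\in V_{k+1},\,w\sim u}U_w-g_u\big|\le\Delta/6$ for all $u\in V_k$.
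\end{enumerate}
\end{defi}

Put $h_s=2\Delta\bL(p_s-p_{s-1})$. For $s<T$ this vector is supported on levels at most $T$, and by (S1) it is a class function.

\begin{lem}\label{lem:force}
Let $G$ be $T$-steerable. Let $\tau^{(1)},\dots,\tau^{(T)}$ be class functions with $\|\nabla\tau^{(t)}\|_\infty<1/3$. Then there are an initial load vector and vectors $\sigma^{(t)}$, with $|\sigma^{(t)}_u-\tau^{(t)}_u|\le1/12$ for $|u|\le T$, such that the quasirandom algorithm satisfies
\[
x_v^{(T)}-\xi_v^{(T)}=\sum_{s=0}^{T-1}\langle\sigma^{(T-s)},h_s\rangle .
\]
\end{lem}
\begin{proof}
We construct an auxiliary discrete process whose total flow up to step $t$ is $\nabla U^{(t)}$, for integer vectors $U^{(0)},\dots,U^{(T)}$. Its loads are $y^{(t)}=x^{(0)}-2\Delta\bL U^{(t)}$. By \eqref{eq:acc}, its accumulated errors are $\nabla\sigma^{(t)}$, where
\[
\sigma^{(t)}=\frac1{2\Delta}\sum_{s<t}y^{(s)}-U^{(t)} .
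\]
Set $U^{(0)}=U^{(T)}=0$, and $U_v^{(t)}=0$ for all $t$. We treat the levels $k=0,\dots,T$ in turn. When we reach level $k$, all $U^{(t)}$ have been fixed as class functions on levels at most $k$.

First choose an integer class function $x^{(0)}$ on $V_k$ so that $|\sigma^{(1)}-\tau^{(1)}|\le1/(4\Delta)\le1/12$ there. Then consider $t=1,\dots,T-1$ in order. For $u\in V_k$, the number $2\Delta\sigma^{(t+1)}_u$ equals $\sum_{w\in V_{k+1},\,w\sim u}U^{(t)}_w$ plus a term that is already determined. By (S1) this term is a class function of $u$. By (S2) we can choose $U^{(t)}$ on $V_{k+1}$ so that $|\sigma^{(t+1)}-\tau^{(t+1)}|\le1/12$ on $V_k$. At the end, set all unassigned entries to zero.

On edges within levels at most $T$, the auxiliary errors have absolute value less than $1/3+1/6=1/2$. So its total flows on these edges are the unique nearest integers required by \eqref{eq:nearest}. Start the quasirandom algorithm from $x^{(0)}$. By induction on $t\ge1$, the two processes have the same flows in step $t$ on edges within levels at most $T+1-t$. Hence they have the same loads after step $t$ on levels at most $T-t$. Thus $x_v^{(T)}=y_v^{(T)}$. Applying \eqref{eq:dev} to the auxiliary process proves the claim.
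\end{proof}

\begin{lem}\label{lem:drift}
Let $G$ be $T$-steerable. Suppose that $\deg^+(u)-\deg^-(u)\ge\Delta/5$ whenever $|u|\le T$, and that $\operatorname{Var}|X_s|\le s$ for $s\le T$. If $T$ exceeds an absolute constant, then for some initial load vector the quasirandom algorithm has deviation $\Omega(\Delta\sqrt T)$ after step $T$.
\end{lem}
\begin{proof}
Let $B=\lceil140\sqrt T\rceil$ and $J=\lfloor(T-1)/B\rfloor$. For $0\le j<J$, let $\rho_j$ be the midpoint of $\mathbf E|X_{jB}|$ and $\mathbf E|X_{(j+1)B}|$. Put $f_s(u)=\min\{|u|,\rho_j\}$ for $jB<s\le(j+1)B$, and $f_s=0$ for all other $s$. Apply Lemma~\ref{lem:force} with
\[
\tau^{(T-s)}=\tfrac18f_s+\tfrac1{12}\sgn h_s .
\]
This is allowed because $1/8+1/6<1/3$. Each entry of $\sigma^{(T-s)}-f_s/8$ has a non-negative product with the corresponding entry of $h_s$. So the deviation is at least $\frac18\sum_s\langle f_s,h_s\rangle$.

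Within block $j$, the vector $g=2\Delta\bL f_s$ does not depend on $s$, and the sum over the block telescopes to $\mathbf E\,g(X_{(j+1)B})-\mathbf E\,g(X_{jB})$. We have $|g|\le\Delta$ everywhere, $g(u)\le-\Delta/5$ for $|u|\le\rho_j-1$, and $g(u)=0$ for $|u|\ge\rho_j+1$.

The mean of $|X_s|$ grows by at least $1/10$ per step. Hence the means at both ends of the block are at distance at least $7\sqrt T$ from $\rho_j$. By Chebyshev's inequality, each of the events $|X_{jB}|>\rho_j-1$ and $|X_{(j+1)B}|<\rho_j+1$ has probability at most $1/36$. So the sum over each block is at least $\Delta/5-3\Delta/36\ge\Delta/10$, and the deviation is at least $J\Delta/80$.
\end{proof}

\subsection{Trees, tori and hypercubes}

We use two standard results. First, if a function of $s$ independent variables changes by at most $2$ when one variable is changed, then its variance is at most $s$~\cite[Cor.~3.2]{BLM}. Second, the Beck--Fiala theorem~\cite{BF} states that if a $0/1$ matrix $\mathbf B$ has at most $c$ ones in each column, then for every real vector $y$ there is an integer vector $U$ with $\|\mathbf B(U-y)\|_\infty\le c$.

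\begin{proof}[Proof of Theorem~\ref{thm:lower}]
On any graph, placing $\Delta-1$ tokens on a vertex of degree $\Delta$ and none elsewhere gives deviation $(\Delta-1)/2$ after one step. If $\Delta=1$, a single token gives deviation $1/2$. So we may assume that $n/\Delta$ in (a) and $d$ in (b) exceed a large constant.

(a) Let $b=\lfloor\Delta/3\rfloor\ge\Delta/5$ and $T=\lfloor\log_2(n/\Delta)\rfloor-2$. Take a complete binary tree of depth $T+1$. Replace every node except the root by a class of $b$ vertices, and every edge by a complete bipartite graph. This uses at most $b\,2^{T+2}\le n/3$ vertices. Arrange the remaining vertices as a path that starts at a vertex of level $T+1$ and ends in a vertex with $\Delta-1$ pendant neighbors. The resulting graph has $n$ vertices and maximum degree $\Delta$.

Property (S1) is clear. For (S2), each class has its own two child classes, so its sum can be made any multiple of $b$. The error is then at most $b/2\le\Delta/6$. Also $\deg^+-\deg^-\ge b$ on levels at most $T$.

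On these levels, $|X_s|$ is a Markov chain with upward probability $b/\Delta$ and a downward probability $\mu_k$ that is non-decreasing in the level $k$. Generate it from independent uniform variables $\omega_s\in[0,1]$, moving up if $\omega_s<b/\Delta$ and down if $\omega_s>1-\mu_k$. Two copies that use the same variable never move further apart. So changing one variable changes $|X_s|$ by at most $2$, and $\operatorname{Var}|X_s|\le s$. Lemma~\ref{lem:drift} now gives (a).

(b) Let $r=\Delta/d\in\{1,2\}$ and $T=\lfloor d/6\rfloor-1$. Let the root be $0$ and let all classes be singletons. A vertex of level $k$ has at most $k$ non-zero coordinates. Hence $\deg^+\ge r(d-k)$ and $\deg^-\le rk$, which gives the degree condition. The position $X_s$ is a sum of $s$ independent increments, and changing one of them changes $|X_s|$ by at most $2$. This gives the variance condition.

It remains to check (S2). Define $(\bR f)_w=\sum_{u\sim w,\,|u|=|w|-1}f_u$. Then $\bR=\sum_{i=1}^d\bR_i$, where $\bR_i$ is the analogous operator acting on coordinate $i$. On a single cycle or edge we have $\|\bR_i\|_2^2\le r$. There, $\bR_i^\top\bR_i-\bR_i\bR_i^\top$ preserves levels, equals $r$ on level $0$, and is at least $-r$ on the other levels. Operators acting on different coordinates commute. So for $f$ supported on $V_k$,
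\[
\|\bR f\|_2^2-\|\bR^\top f\|_2^2=\sum_{i=1}^d\big\langle f,(\bR_i^\top\bR_i-\bR_i\bR_i^\top)f\big\rangle\ge r(d-2k)\|f\|_2^2 .
\]
For $k\le T$ this shows that $\bR$ is injective on $\R^{V_k}$. Hence $\bR^\top$ maps $\R^{V_{k+1}}$ onto $\R^{V_k}$, and the system in (S2) has an exact real solution. Each column of this system has at most $r(k+1)\le\Delta/6$ ones, so the Beck--Fiala theorem gives (S2). By Lemma~\ref{lem:drift}, the deviation reaches $\Omega(\Delta\sqrt T)=\Omega(d^{3/2})$.
\end{proof}

\section{Lower bound on the discrepancy}\label{sec:late}

The initial loads in Section~\ref{sec:lower} may be huge, so those examples say nothing about the steps after the balancing time. We now show that Corollary~\ref{cor:disc} is tight for the quasirandom algorithm as well.

\begin{thm}\label{thm:late}
There is a constant $c$ such that for infinitely many $n$, some graph with $n$ vertices and $1-\lambda_2=\Omega(n^{-1/5})$ has the following property. For every integer $t_*\in[c\log n,\,n^{2/5}]$ there is an initial load vector of discrepancy at most $\Delta$ for which the quasirandom algorithm, with any tie-breaking rule, has discrepancy $\Omega(\Delta\sqrt{\log n})$ after step $t_*$.
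\end{thm}

The balancing time of these instances is $\Oh(n^{1/5}\log n)$. In the construction, errors first accumulate while no token moves. They then release a wave that grows as it travels to the root of a tree. We design this wave backwards, starting at the root.

\subsection{Patterns}

Let $m$ be a large integer, to be fixed later. Put $\G=\frac1{2m+2}\Z$ and $\kappa=\frac{2m+2}{m-1}\in(2,3]$. We write $\partial f(t)=f(t+1)-f(t)$. The notation $f\approx g$ means that $|f(t)-g(t)|=\Oh(1/m)$ for all $t\in\Z$, with an absolute constant.

Consider a finite rooted tree in which each inner node $u$ has $m_u$ children, where $m_u=m-1$ at the root and $m_u=m$ otherwise. Each node carries sequences $\theta_u\colon\Z\to\G$ and $F_u\colon\Z\to\Z$, with $F_u=0$ at the root. They will represent $\Theta_u$ and the total flow from $u$ to its parent. A node is \emph{quiet until $\tau$} if $\theta_u(t)$ is constant for $t\le\tau$ and $F_u(t)=0$ for $t<\tau$. Every node will be quiet until some time, and we put $\hat\theta_u=\theta_u-\theta_u(-\infty)$.

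\begin{defi}
These data form a \emph{pattern} if the following conditions hold.
\begin{enumerate}
\item[(P1)] At each inner node $u$ we have $(2m+2)\,\partial\theta_u=\sum_jF_j-F_u$, where $j$ runs over the children of $u$.
\item[(P2)] Each child $j$ of $u$ satisfies $|\theta_j(t)-\theta_u(t)-F_j(t)|<1/2$ for all $t$, unless it is a \emph{timer}. A timer has a time $\tau_j\le0$ and a sign $\eps\in\{\pm1\}$. It satisfies this inequality for $t>\tau_j$. Moreover, $\theta_j(t)-\theta_u(t)=\eps/2$ for $t\le\tau_j$, $F_j(t)=0$ for $t<\tau_j$, and $F_j(\tau_j)=\eps$.
\end{enumerate}
\end{defi}

Condition (P1) says that the average of the $F_j$ equals the \emph{demand} $z_u=((2m+2)\partial\theta_u+F_u)/m_u$. Note that $m_uz_u$ is an integer. At the root $z_u=\kappa\,\partial\theta_u$, and elsewhere
\begin{equation}\label{eq:demand}
z_u=\kappa\,\partial\theta_u+(F_u-\kappa\,\partial\theta_u)/m .
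\end{equation}
Call $\psi\colon\R\to\R$ a \emph{response function} if it is non-decreasing and $2$-Lipschitz, and $\psi(z+1)=\psi(z)+1$. If $\psi$ is a response function, then so is $z\mapsto2z-\psi(z)$.

\begin{lem}\label{lem:stage}
Let $u$ be quiet until $\tau$ and let $\psi$ be a response function. Then $u$ can be given children $j$, in accordance with (P1) and (P2), that are quiet until $\tau-1$ and satisfy
\[
|F_j-z_u|<1,\qquad \hat\theta_j\approx\hat\theta_u+\psi(z_u)-\psi(0).
\]
\end{lem}
\begin{proof}
For $0\le j<m_u$ let $F_j=\lfloor z_u+j/m_u\rfloor$. These sum to $\lfloor m_uz_u\rfloor=m_uz_u$. Since $F_j\le z_u+j/m_u<F_j+1$, the number $\psi(z_u)-\psi(-j/m_u)-\frac12$ lies in $[F_j-\frac12,F_j+\frac12]$. Let $\theta_j-\theta_u$ be the point of $\G\cap(F_j-\frac12,F_j+\frac12)$ closest to it. Here and below we take the smaller point if there are two. The children are quiet until $\tau-1$ because $z_u(t)=0$ for $t<\tau$.
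\end{proof}

A \emph{profile} is a function $s\colon\R\to\R$ whose derivative is $(1/m)$-Lipschitz. A node $u$ \emph{follows $s$ with tolerance $C$} if $|\hat\theta_u-s|\le C/m$ and $|F_u-\kappa s'|\le2$ on $\Z$. In the next lemma the constant $C_0$ does not depend on $C$. This is what allows the wave to grow.

\begin{lem}\label{lem:module}
There is an absolute constant $C_0$ such that the following holds for all $C\ge1$ and $m\ge m_0(C)$. Let $u$ be a non-root node that is quiet until $\tau\le0$. Suppose that $u$ follows, with tolerance $C$, a profile $s$ vanishing on $(-\infty,\tau]$. Then $u$ can be given three generations of descendants, in accordance with (P1) and (P2) and all quiet until $\tau-2$, such that every node $w$ of the third generation satisfies
\[
|\hat\theta_w(t)-s(t+3\kappa)|\le C_0/m,\qquad |F_w(t)-\kappa s'(t+3\kappa)|\le3/2\qquad(t\in\Z).
\]
\end{lem}
\begin{proof}
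Let $y=\kappa s'$. Then $\partial y\approx0$, $\kappa\,\partial s\approx y$ and $s+3y\approx s(\cdot+3\kappa)$. By \eqref{eq:demand}, $mz_u=my+\Oh(C)$.

\emph{First generation: absorbing the error by spikes.}
Let $q=mz_u(\tau)$, so $q=\Oh(C)$. Among the children $j=0,\dots,m-1$, declare $|q|$ to be timers with time $\tau$ and sign $\sgn q$. Put $\phi_j=\frac12\sgn q$ for the timers and $\phi_j=(j+\frac12)/m-\frac12$ for the others.

We will choose sequences $\eta_j$ that vanish for $t\le\tau$. For timers and $t\le\tau$, the values $\theta_j(t)$ and $F_j(t)$ are prescribed by (P2). In all other cases, let $\theta_j(t)-\theta_u(t)$ be the point of $\G\setminus(\frac12+\Z)$ closest to
\[
\phi_j+y(t)+\eta_j(t)+s(t)-\hat\theta_u(t),
\]
and let $F_j(t)$ be the integer nearest to this point. Then (P2) holds, the children are quiet until $\tau$, and (P1) holds for $t\le\tau$. The term $\hat\theta_u$ cancels in $\theta_j$, so
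\begin{equation}\label{eq:child}
\hat\theta_j\approx s+y+\eta_j
\end{equation}
with a constant independent of $C$.

Now fix $t>\tau$. The integers nearest to $(j+\frac12)/m-\frac12+\zeta$, for $0\le j<m$, sum to $m\zeta+\Oh(1)$ for every real $\zeta$. Rounding is monotone, $|s-\hat\theta_u|\le C/m$, and there are $\Oh(C)$ timers. So if all $\eta_j(t)$ are zero, then $\sum_jF_j(t)=my(t)+\Oh(C)$. To obtain (P1), we must change this sum by an integer of size $\Oh(C)$.

Assign to each child a sign $\eps_j\in\{\pm1\}$ and a parity, using the four combinations according to $j\bmod4$. Let $\omega_j(t)$ be the fractional part of $\frac15+\eps_j(y(t)+\phi_j-\frac12)$. Call $j$ \emph{eligible} at time $t$ if it is not a timer, $t$ has its parity, and $\omega_j(t)\in[\frac3{20},\frac7{40}]$. There are at least $m/160-\Oh(C)$ eligible children of each sign. An eligible child may be given the \emph{spike}
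\[
\eta_j(t)=\tfrac23\,\eps_j\,\omega_j(t).
\]
From $\phi_j+y(t)$, the next point of $\frac12+\Z$ in direction $\eps_j$ is at distance between $\frac1{40}$ and $\frac1{20}$. The spike has size between $\frac1{10}$ and $\frac7{60}$. So for large $m$ it changes $F_j(t)$ by exactly $\eps_j$. We give spikes to as many children of the appropriate sign as (P1) requires, and set all other $\eta_j(t)$ to zero.

\emph{Second generation: removing the spikes.}
We have $F_j=y+\Oh(1)$, so \eqref{eq:demand} and \eqref{eq:child} give $z_j\approx y+2\,\partial\eta_j$. Let $\chi$ be the response function with $\chi(z)=2z$ on $[-\frac12,0]$ and $\chi(z)=0$ on $[0,\frac12]$. Apply Lemma~\ref{lem:stage} to $j$ with
\[
\psi_j(z)=\eps_j\,\chi\big(\tfrac15+\eps_j(z+\phi_j-\tfrac12)\big).
\]
Suppose $j$ has a spike $\eta=\frac23\eps_j\omega$ at time $t$. By the parity rule, $\eta_j(t\pm1)=0$, so $\partial\eta_j(t-1)=\eta$ and $\partial\eta_j(t)=-\eta$. Since $\frac73\omega<\frac12$,
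\begin{align*}
\psi_j(y(t)+2\eta)-\psi_j(y(t))&=\eps_j\big(\chi(\tfrac73\omega)-\chi(\omega)\big)=0,\\
\psi_j(y(t)-2\eta)-\psi_j(y(t))&=\eps_j\big(\chi(-\tfrac13\omega)-\chi(\omega)\big)=-\eta .
\end{align*}
Hence $\eta_j+\psi_j(z_j)\approx\psi_j(y)$ at all times. So each child $i$ of $j$ has
\[
\hat\theta_i\approx s+y+\psi_j(y)-\psi_j(0),\qquad F_i=y+\Oh(1).
\]

\emph{Third generation: restoring the profile.}
By \eqref{eq:demand}, $z_i\approx y$. Apply Lemma~\ref{lem:stage} to $i$ with $z\mapsto2z-\psi_j(z)$. Its children $w$ are quiet until $\tau-2$. They satisfy $\hat\theta_w\approx s+3y\approx s(\cdot+3\kappa)$ and $|F_w-y|\le1+\Oh(1/m)$. Since $y\approx y(\cdot+3\kappa)$, the lemma follows.
\end{proof}

\subsection{From a pattern to a load vector}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
Let $W$ be a large integer and $T=7W^2+W$. Let $S$ be the profile that vanishes on $(-\infty,T-W]$, has $S''=1/m$ on $(T-W,T)$ and $S''=-1/m$ on $(T,T+W)$, and is constant afterwards. Then $0\le S\le W^2/m$ and $0\le S'\le S'(T)=W/m$. Define
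\[
s_i(t)=\max\{0,\,1-i/W^2\}\;S\big(t+(3i+1)\kappa\big).
\]
Since $\kappa\le3$, the profile $s_i$ vanishes on $(-\infty,-2i]$. The function $s_{i+1}-s_i(\cdot+3\kappa)$ and its derivative are at most $1/m$ in absolute value.

\emph{The pattern.}
At the root $o$, let $\theta_o$ be $S$ rounded to $\G$. Apply Lemma~\ref{lem:stage} with $\psi(z)=z$. The children are quiet until $0$ and, for large $m$, follow $s_0$ with an absolute tolerance $C_1$. We now fix $C=\max\{C_0+1,C_1\}$ and a sufficiently large constant $m\ge m_0(C)$.

Suppose the nodes of depth $3i+1$ are quiet until $-2i$ and follow $s_i$ with tolerance $C$. Lemma~\ref{lem:module} then gives nodes of depth $3i+4$ that are quiet until $-2i-2$ and follow $s_{i+1}$ with tolerance $C$. We stop at depth $3T+1$. All nodes are quiet until $-2T$, and all timers have times in $[-2T,0]$. The number $M$ of nodes satisfies $\log M=\Theta(W^2)$.

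\emph{The graph.}
Replace each node by $b=M^9$ copies and each tree edge by a complete bipartite graph. Then $n=M^{10}$ and $\Delta=(m+1)b$. On vectors that are constant on the copies of each node, $2\Delta\bL$ acts as $b$ times the Laplacian of the tree, whose smallest positive eigenvalue is at least $M^{-2}$. On the orthogonal complement it multiplies each entry by the degree, which is at least $b$. Hence $1-\lambda_2=\Omega(M^{-2})=\Omega(n^{-1/5})$.

\emph{The initial load.}
Put $T_0=t_*-T$. By choosing $c$ large, we can make $T_0/T$ exceed any given constant. Also $T_0^2\le M^8<\Delta$. All copies of a node $u$ receive the same load $x_u^{(0)}$. For a child $j$ of $u$, let $\varphi_j=\theta_j(-\infty)-\theta_u(-\infty)$. We choose the difference $D_j=x_j^{(0)}-x_u^{(0)}$ as follows. If $j$ is not a timer, $D_j$ is an integer nearest to $2\Delta\varphi_j/T_0$. If $j$ is a timer, $D_j$ is an integer with the sign of $\varphi_j$ and
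\[
\frac{\Delta}{T_0+\tau_j}<|D_j|<\frac{\Delta}{T_0+\tau_j-1}.
\]
Such an integer exists since $\Delta>T_0^2$. In both cases $|D_j|\le2\Delta/T_0$. So the initial discrepancy is at most $(6T+2)\cdot2\Delta/T_0\le\Delta$.

We claim that for $-T_0\le t\le T+1$,
\begin{equation}\label{eq:margin}
\Big|\frac{(T_0+t)D_j}{2\Delta}+\hat\theta_j(t)-\hat\theta_u(t)-F_j(t)\Big|<\frac12 .
\end{equation}
For a timer and $t\le\tau_j$, this follows from the choice of $D_j$. In the other cases with $t\ge-2T$, the first term is $\varphi_j+\Oh(T/T_0+T_0/\Delta)$. This error is less than $1/(2m+2)$ for large $c$ and $W$. The strict inequality in (P2) concerns points of $\G$, so it has slack at least $1/(2m+2)$, and \eqref{eq:margin} follows. Finally, for a non-timer and $t<-2T$, only the first term is non-zero. Its absolute value is at most that at time $-2T$, which is less than $1/2$.

\emph{The run of the algorithm.}
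We show by induction on $t$ that every copy of a node $u$ of depth $k$ satisfies
\begin{equation}\label{eq:run}
\Theta_u^{(T_0+t)}=\frac{(T_0+t)\,x_u^{(0)}}{2\Delta}+\hat\theta_u(t)\qquad\text{for }-T_0\le t\le T+1-k .
\end{equation}
Both sides vanish at $t=-T_0$. Let $t\le T-k$. By induction, \eqref{eq:run} holds at time $t$ for $u$ and its neighbors in the tree. By \eqref{eq:nearest} and \eqref{eq:margin}, the total flows on the incident edges are given by $F_u(t)$ and the $F_j(t)$. Therefore
\begin{equation}\label{eq:load}
x_u^{(T_0+t)}=x_u^{(0)}+b\Big(\sum_jF_j(t)-F_u(t)\Big)=x_u^{(0)}+2\Delta\,\partial\theta_u(t).
\end{equation}
For an inner node the last equality is (P1). For a leaf we have $t\le T-(3T+1)<-2T$, so $F_u(t)$ and $\partial\theta_u(t)$ both vanish. This proves \eqref{eq:run} at time $t+1$.

At the root and $t=T$, equation~\eqref{eq:load} gives $x_o^{(t_*)}=x_o^{(0)}+2\Delta W/m+\Oh(\Delta)$. The smallest load is at most the average load, which is at most $x_o^{(0)}+\Delta$. Hence the discrepancy after step $t_*$ is $\Omega(\Delta W)=\Omega(\Delta\sqrt{\log n})$.
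\end{proof}

\section{Conclusions}

Bounded accumulated errors keep a discrete diffusion process within $\Oh(\Delta\sqrt{\log(2n/\Delta)})$ of the idealized process on every network. The quasirandom algorithm attains this bound for all $3\le\Delta<n$, and its worst-case deviation on all $d$-dimensional tori and hypercubes is $\Theta(d^{3/2})$.

Our lower bound on the discrepancy after the balancing time uses graphs of large degree and concerns a finite range of steps. We leave open whether the quasirandom algorithm does better after the balancing time on bounded-degree graphs or on the hypercube, and whether its discrepancy is always $\Oh(\Delta)$ in the limit $t\to\infty$.

\begin{thebibliography}{99}

\bibitem{AB} H.~Akbari and P.~Berenbrink. Parallel rotor walks on finite graphs and applications in discrete load balancing. In \emph{SPAA}, 2013.

\bibitem{ABS} H.~Akbari, P.~Berenbrink, and T.~Sauerwald. A simple approach for adapting continuous load balancing processes to a discrete setting. In \emph{PODC}, 2012.

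\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Annals of Probability}, 43(5), 2015.

\bibitem{BKKMU} P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn, and P.~Uzna\'nski. Improved analysis of deterministic load-balancing schemes. \emph{ACM Transactions on Algorithms}, 15(1), 2019. arXiv:1404.4344.

\bibitem{Bonami} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Annales de l'Institut Fourier}, 20(2):335--402, 1970.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CDFS} J.~Cooper, B.~Doerr, T.~Friedrich, and J.~Spencer. Deterministic random walks on regular trees. \emph{Random Structures \& Algorithms}, 37(3), 2010. arXiv:1006.1441.

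\bibitem{CDST} J.~Cooper, B.~Doerr, J.~Spencer, and G.~Tardos. Deterministic random walks on the integers. \emph{European Journal of Combinatorics}, 28(8), 2007. arXiv:math/0602300.

\bibitem{FGS} T.~Friedrich, M.~Gairing, and T.~Sauerwald. Quasirandom load balancing. \emph{SIAM Journal on Computing}, 41(4):747--771, 2012. arXiv:1006.3302. Conference version in \emph{SODA}, 2010.

\bibitem{Haase} M.~Haase. Form inequalities for symmetric contraction semigroups. arXiv:1503.02895, 2015.

\bibitem{LP} V.~A. Liskevich and M.~A. Perelmuter. Analyticity of submarkovian semigroups. \emph{Proceedings of the American Mathematical Society}, 123(4), 1995.

\bibitem{RSW} Y.~Rabani, A.~Sinclair, and R.~Wanka. Local divergence of Markov chains and the analysis of iterative load balancing schemes. In \emph{FOCS}, pages 694--705, 1998.

\bibitem{SS} T.~Sauerwald and H.~Sun. Tight bounds for randomized load balancing on arbitrary network topologies. In \emph{FOCS}, 2012. arXiv:1201.2715.

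\bibitem{SYKY} T.~Shiraga, Y.~Yamauchi, S.~Kijima, and M.~Yamashita. Total variation discrepancy of deterministic random walks for ergodic Markov chains. arXiv:1508.03458, 2015.

\end{thebibliography}
\end{document}
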